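# Mass boundaries of the five-dimensional holographic *p*-wave superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the probe limit, we study analytically the Maxwell-complex vector superfluid in the five-dimensional anti-de Sitter black hole. Numerical work has found that heavy fields undergo only a second-order transition, whatever the superfluid velocity, with $m^2=3$ as the standard example. We prove that this example is incorrect. For every $-1<m^2\le 3$, and slightly above $3$, a first-order transition occurs once the velocity is close enough to that of light. We also prove that the always-second-order regime does exist: for sufficiently large mass, the nodeless condensate is unique at all temperatures and velocities where it exists. Between these regimes we establish the existence of the Cave of Winds. The same results hold for the $s$-wave model.

## I. Introduction

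The gauge-gravity duality [1] describes a strongly coupled superfluid by a black hole with charged hair. Scalar hair gives an $s$-wave condensate [2], and a complex vector field gives a $p$-wave one [3]. A superflow is introduced through a spatial component $A_y$ of the gauge field [4,5]. Its boundary value $S_y$ and the chemical potential $\mu$ define the velocity $v=S_y/\mu$.

In five dimensions (5D), Areán, Basu and Krishnan [6] found three regimes in the scalar model. For small mass, the transition becomes first order at high velocity. For intermediate mass, a second-order transition is followed by a first-order one between two superfluid states, which they named the Cave of Winds. For high mass, illustrated by $m_s^2=0$, they reported only a second-order transition at any velocity. Wu *et al.* [7] found the same three regimes in the vector model, with $m^2=3$ as the high-mass example, and left the mass boundaries open. The pattern has also been reported in Gauss-Bonnet gravity [8].

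The closest analytic result is the high-velocity scaling limit of Ref. [6]. It shows that the bifurcation from the normal phase changes direction at $m_s^2\approx-2.457$, which corresponds to $m^2\approx0.543$. As its authors stress, it says nothing about transitions inside the superfluid phase. Without superflow, Yu [9] proved that a nodeless scalar condensate is the global minimum of the free energy, by an argument related to that of Brezis and Oswald [10]. That argument relies on a convexity which the superflow destroys.

In this paper we treat the full nonlinear problem with superflow, and obtain three results.

1. A first-order transition occurs at high velocity for all $-1<m^2<3+\delta$, with some $\delta>0$. This range contains the high-mass examples of Refs. [6,7].
2. Above a finite mass $m_0$, the only transition is a second-order one, at every velocity.
3. For every velocity near $1$, the Cave of Winds occurs at some mass in $3\le m^2<m_0^2$.

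The first result is compatible with the curves displayed for those examples, which reach $v=0.97$ in Ref. [6] and $v=0.86$ in Ref. [7]. What fails is their extrapolation to all $v<1$.

Section II sets up the equations and the grand potential. Section III proves the three results at fixed velocity, and Sec. IV gives their consequences at fixed temperature. Section V contains the conclusions.

## II. Equations of motion and grand potential

The background is
$$ds^2=-r^2f\,(dx^0)^2+\frac{dr^2}{r^2f}+r^2d\vec x^{\,2},\qquad f=1-\frac{r_0^4}{r^4},\qquad T=\frac{r_0}{\pi}.$$
The matter Lagrangian is $-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}-m^2\rho^\dagger_\mu\rho^\mu$, where $\rho_{\mu\nu}=D_\mu\rho_\nu-D_\nu\rho_\mu$ and the charge is one. As in Ref. [7], we turn on a real $\rho_x(r)$ together with $A_0=\phi(r)$ and $A_y(r)$. The nonminimal coupling of that paper vanishes on this ansatz. Near the boundary,
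$$\phi\simeq\mu-\frac{\rho}{r^2},\qquad A_y\simeq S_y-\frac{J_y}{r^2},\qquad \rho_x\propto r^{-\Delta},\qquad \Delta=1+\sqrt{1+m^2}.$$
We assume $m^2>-1$ and set $r_0=1$, so that cooling means increasing $\mu$.

Introduce a radial coordinate $t\in(0,\infty)$, with the boundary at $t=0$, and write
$$u=r^{-2}=\tanh t,\qquad s=\sinh2t,\qquad \rho_x=\psi,\qquad \phi=\frac{\mu\chi}{\cosh t},\qquad A_y=S_yA .$$
Since $r^3f\partial_r=-2\partial_t$, the equations of motion become
$$\psi''=\frac{m^2-uV}{4\sinh^2t}\,\psi,\qquad \chi''=(1+N)\chi,\qquad A''=NA, \tag{1}$$
where
$$N=\psi^2/s,\qquad V=\mu^2\chi^2-S_y^2A^2 .$$
Here $\chi(0)=A(0)=1$, and both functions are bounded. The source-free and regularity conditions say that $\psi$ lies in
$$X=\{\psi:\ \psi(0)=0,\ \|\psi\|^2=\textstyle\int\psi'^2<\infty\}.$$
Integrals run over $(0,\infty)$ unless indicated otherwise.

For a given $\psi$, the functions $A$ and $\chi$ are positive, convex and nonincreasing. They are the minimizers, for $j=0$ and $j=1$ respectively, in
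$$M_j=\min_{y(0)=1}\int\big[y'^2+(N+j)y^2\big]. \tag{2}$$
Thus $J_y=S_yM_0$ and $\rho=\mu M_1$. Inserting them in the action gives the grand potential density relative to the normal phase,
$$F[\psi]=2Q+S_y^2M_0-\mu^2(M_1-1)=2Q-\lambda M_0+\mu^2(1-D), \tag{3}$$
where
$$Q=\int\Big(\psi'^2+\frac{m^2\psi^2}{4\sinh^2t}\Big),\qquad \lambda=\mu^2(1-v^2),\qquad D=M_1-M_0 .$$
The solutions of Eq. (1) are the critical points of $F$. The quantity $D=\rho/\mu-J_y/S_y$ is the normal density divided by its value in the normal phase.

An *equilibrium state* is a global minimizer of $F$. Since $F[|\psi|]=F[\psi]$, it is either zero or, up to sign, positive. A *first-order transition* is a coexistence of two equilibrium states with different $(\rho,J_y)$.

We collect the elementary facts needed below.

**Gauge fields.** Put $k=-A'/A\ge0$ and $\omega=-\chi'/\chi-k$. The Wronskian of $\chi$ and $A$ gives $\omega\chi A=\int_t^\infty\chi A$. Moreover,
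$$\omega'=\omega(2k+\omega)-1,\qquad (k+\omega)'=(k+\omega)^2-1-N .$$
A value $\omega>1$ would blow up, and a value $k+\omega<1$ would later turn negative. Hence
$$\frac{A(\infty)^2}{A^2}\le\omega\le1,\qquad k+\omega\ge1,\qquad D=\omega(0)=\int\chi A\in(0,1]. \tag{4}$$
The first inequality follows from the Wronskian formula, because $\chi/A$ decays at the rate $\omega\le 1$.

The function $w=\mu^2\omega\chi^2=\mu^2(\chi/A)\int_t^\infty\chi A$ decreases from $w(0)=\mu^2D$. It controls $V$ through
$$V'=-2kV-2w,\qquad\text{so that}\qquad \lambda A^2-2\mu^2Dt\le V\le\lambda A^2. \tag{5}$$
In particular, $V$ decreases while it is positive, and it stays negative once it has crossed zero.

**Compactness.** By Hardy's inequality, $Q$ is equivalent to $\|\psi\|^2$. Since $\psi^2\le t\|\psi\|^2$, the map $\psi\mapsto N$ is compact into $L^1((1+t)dt)$, on which the $M_j$ depend smoothly. The trial functions $1$ and $(1-t/\ell)_+$ in Eq. (2) give $M_0\le C\|\psi\|^2$ and $M_0\le\sqrt2\|\psi\|$. Thus $F$ is coercive, and equilibrium states exist.

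Every solution obeys $2Q=\int VN\le\lambda\int A^2N$, and $\int A^2N\le M_0$. So $\psi=0$ if $\lambda$ is small or negative, and otherwise $\|\psi\|\le C\lambda$. Since $F\le0$ in equilibrium, we also have
$$\mu^2(1-D)\le C\lambda^2\qquad\text{in equilibrium}. \tag{6}$$
In the inner product defined by $Q$, the gradient of $F$ is a multiple of the identity plus a compact map. Hence solutions with convergent parameters have convergent subsequences, and limits of equilibrium states are equilibrium states.

**Onset.** The normal phase has $\chi=e^{-t}$ and $A=1$. It acquires a positive zero mode at $\mu=\mu_c(v)$, where
$$\mu_c^{-2}=\max_{h\in X}\frac{\int(e^{-2t}-v^2)h^2/s}{2Q[h]} .$$
The function $\mu_c$ is finite and strictly increasing on $0\le v<1$.

**Decay.** Let $\psi$ be a positive solution and $p>0$. Then
$$\psi''\ge\frac{p(p+2)}{\sinh^2t}\,\psi\ \text{ on }[t',\infty)\quad\Longrightarrow\quad u^p\psi\ \text{ is nonincreasing there}. \tag{7}$$
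Indeed, $u^{-p}$ obeys the opposite inequality, and its Wronskian with $\psi$ vanishes at infinity.

## III. Results of condensates with fixed superfluid velocity

### A. First-order transition up to and beyond $m^2=3$

**Theorem 1.**

(a) Let $-1<m^2\le3$. There are constants $D_0\in(0,1)$ and $C_0$, depending only on $m$, such that no equilibrium state with $v<1$ satisfies
$$C_0(1-v^2)<D<D_0 .$$

(b) There is a $\delta>0$ such that, for each $-1<m^2<3+\delta$ and all $v$ sufficiently close to $1$, a first-order transition occurs as the temperature is lowered. For $m^2\le3$, it takes $D$ from at least $D_0$ to at most $C_0(1-v^2)$.

The idea is that a state with small $D$ resembles the zero-temperature solution, whose infrared tail screens the gauge field and so makes $D$ smaller still. Put $\theta=\mu^2/\lambda^2$, $x=\lambda t$ and $\psi=\sqrt\lambda\,R(x)$.

**Lemma 1.** Take equilibrium states with $\lambda\to\infty$, $\theta D\to0$, and $m^2$ converging to a value above $-1$. Along a subsequence, $(R,A)$ converges locally uniformly to a solution of
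$$R_{xx}=\Big(\frac{m^2}{4x^2}-\frac{A^2}{4x}\Big)R,\qquad A_{xx}=\frac{R^2}{2x}A, \tag{8}$$
with $R\in X$, $R>0$, $A(0)=1$ and $0<A\le1$. Moreover, $D\to0$.

*Proof.* The bound $\|\psi\|\le C\lambda$ says that $R$ is bounded in $X$. By Eq. (5), $V/\lambda-A^2\to0$ locally uniformly in $x$. So a subsequence converges to a solution of Eq. (8) with $R\ge0$, and $A$ converges in $C^1$ up to $x=0$.

To see that $R\ne0$, take a compactly supported trial profile $R_*$. Under $R_*\to\ell^{-1/2}R_*(x/\ell)$, the limits of $Q/\lambda^2$ and $M_0/\lambda$ scale as $\ell^{-2}$ and $\ell^{-1}$. For large $\ell$ the trial profile therefore has $2Q-\lambda M_0\le-c\lambda^2$ with $c>0$.

Comparing with this profile in Eq. (3) shows that the equilibrium states have $M_0/\lambda\ge c-\theta D$. So $A_x(0)\le-c$ in the limit. If $R$ vanished, $A$ would be linear and unbounded. Hence $R>0$.

If the limit had $A(\infty)>0$, then $R_{xx}\le-R/x^2$ at large $x$, and $R$ would oscillate. So $A(\infty)=0$. Finally, Eq. (4) gives $D\le\int e^{-t}A\,dt\le x/\lambda+A(x)$ for every fixed $x$, and hence $D\to0$. ∎

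**Lemma 2.** For $-1<m^2\le3$, every solution described in Lemma 1 has $G=xR^2/2$ increasing to a limit $G_\infty\in(2,\infty]$.

*Proof.* Let $\nu=\sqrt{1+m^2}$. By Eq. (8), $x^{(\nu-1)/2}R$ is a positive, strictly concave function of $x^\nu$ on a half-line, so it increases. For $\nu<2$ this gives $G\to\infty$.

Now let $\nu=2$, and suppose that $G_\infty\le2$. Let a dot denote $d/d\tau$ with $\tau=\ln x$, and put
$$y=\frac{\dot G}{2G},\qquad \kappa=-\frac{\dot A}{A},\qquad P=\frac{xA^2}{4}.$$
Equation (8) becomes
$$\dot G=2yG,\qquad \dot y=y(2-y)-P,\qquad \dot\kappa=\kappa+\kappa^2-G,\qquad \dot P=(1-2\kappa)P. \tag{9}$$
As $\tau\to-\infty$, we have $y\to2$ and $G,\kappa,P\to0$. Concavity gives $0<y<2$ and, since $G$ is bounded, $y\to0$ as $\tau\to\infty$. Also $0\le\kappa\le1$, because $G\le2$ would make any value $\kappa>1$ blow up. Thus $|\dot P|\le P$.

Integrating the equation for $y$ over all $\tau$ gives
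$$Z:=\int P\,d\tau=2+\int y(2-y)\,d\tau. \tag{10}$$
This is finite because $G$ is bounded. It follows that $P\to0$ as $\tau\to\infty$.

Direct differentiation with Eq. (9) gives the identity
$$\frac{d}{d\tau}\Big[G(4y+y^2+P)-P(\kappa^2+3\kappa+3)\Big]=4\dot G+8Gy^2-3P .$$
The bracket vanishes at both ends, so
$$3Z=4G_\infty+4\int_0^{G_\infty}y\,dG. \tag{11}$$

We next bound the rate at which $y$ can fall. The function $\Xi=P-3y+y^2/2$ satisfies $\dot\Xi\ge(2-y)(\Xi+y^2/2)$ and tends to zero as $\tau\to\infty$. Hence $\Xi\le0$. Likewise, with $\bar y=2-y$, the function $\bar\Xi=P-3\bar y+\bar y^2/2$ satisfies $\dot{\bar\Xi}\le-y(\bar\Xi+\bar y^2/2)$ and tends to zero as $\tau\to-\infty$. Hence $\bar\Xi\le0$. These two bounds say that
$$-\dot y\le\min\{y+y^2/2,\ \bar y+\bar y^2/2\}. \tag{12}$$

Inserting Eq. (12) in Eq. (10), we find
$$Z\ge2+2\int_0^1\frac{2-y}{1+y/2}\,dy=16\ln\tfrac32-2>4.48 .$$
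Equation (12) also makes $G(1+y/2)^4$ nondecreasing, so $G\le G_\infty(1+y/2)^{-4}$. Therefore
$$\int_0^{G_\infty}y\,dG\le G_\infty\int_0^2\frac{dy}{(1+y/2)^4}=\frac7{12}G_\infty .$$
Equation (11) now gives $G_\infty\ge\frac9{19}Z>2.12$, a contradiction. ∎

For $m^2=3$, the tail is a power law $A\sim x^{-\gamma}$ with $\gamma(\gamma+1)=G_\infty$, of the type found numerically for a massless scalar in four dimensions [11]. Lemma 2 says that $\gamma>1$, which is exactly what the next step requires.

**Lemma 3.** Take equilibrium states with $v<1$ and $D\to0$. Suppose that $m^2$ converges to a value in $(-1,3]$ and that $(m^2-3)_+\ln D\to0$. Then $D=O(1-v^2)$.

*Proof.* Otherwise $1-v^2=o(D)$ along a subsequence. By Eq. (6), $\theta$ is bounded, so $1/\lambda=\theta(1-v^2)=o(D)$. Lemmas 1 and 2 then provide $x_0$ and $\gamma>1$ with
$$\lim \tfrac12x_0R(x_0)^2>\gamma(\gamma+1).$$

Define $p\ge\frac12$ by $4p(p+1)=\max(m^2,3)$, and put $\beta^2=\theta D/2$. Equations (1) and (5) give
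$$R_{xx}\le\Big[\frac{p(p+1)}{x^2}+\beta^2\Big]R .$$
The function $g=-R_x/R-p/x-\beta$ therefore obeys $g_x\ge g^2$ wherever $g>0$. It cannot blow up, since $R>0$. So $g\le0$, and $x^pe^{\beta x}R$ is nondecreasing.

Choose $L=D^{-\alpha}$ with $1/(2\gamma)<\alpha<1/2$. Then $\beta L$, $L/\lambda$ and $(2p-1)\ln L$ all tend to zero. For late members of the sequence it follows that
$$\frac{A_{xx}}{A}=\frac{R^2}{\lambda\sinh(2x/\lambda)}\ge\frac{\gamma(\gamma+1)}{x^2}\qquad\text{on }[x_0,L].$$

Compare $A$ with $B=(x/L)^{-\gamma}+\frac{\gamma}{\gamma+1}(x/L)^{\gamma+1}$, which satisfies the corresponding equality. The Wronskian $A_xB-AB_x$ is nondecreasing, and it is nonpositive at $L$ because $B_x(L)=0$. So $A/B$ is nonincreasing, and $A\le2(x_0/x)^\gamma$ on $[x_0,L]$.

By Eq. (4), $\chi\le A$ and $e^t\chi$ is nonincreasing. Hence
$$D\le\frac1\lambda\int_0^LA^2\,dx+A(L)^2\le\frac C\lambda+CD^{2\alpha\gamma}=o(D),$$
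a contradiction. ∎

*Proof of Theorem 1.* If (a) failed, there would be a sequence of equilibrium states with $D\to0$ and $D/(1-v^2)\to\infty$. This contradicts Lemma 3.

The same lemma provides an integer $j\ge2$ such that no equilibrium state has $D=1/j$, $0\le m^2-3\le j^{-2}$ and $0<1-v^2\le j^{-2}$. Put $\delta=j^{-2}$. For each mass in (b) there is thus a value $D_1\in(0,1)$ that no equilibrium state takes when $v$ is close to $1$. For $m^2\le3$ we choose $D_1=D_0/2$.

Fix such a $v$. At small $\mu$ we have $D=1$. As $\mu\to\infty$ we have $\theta\to0$, so $D\to0$ by Lemma 1. Consider the set of $\mu$ admitting an equilibrium state with $D>D_1$, and the set admitting one with $D<D_1$. Both are closed and nonempty, and together they cover $(0,\infty)$. They must intersect, and a common point is a first-order transition. ∎

### B. Uniqueness for high mass

**Theorem 2.** There is an $m_0$ such that the following holds for all $m^2\ge m_0^2$ and all $0\le v<1$. Equation (1) has no positive solution for $\mu\le\mu_c(v)$, and exactly one for $\mu>\mu_c(v)$. This solution is the equilibrium state and depends smoothly on $(\mu,v)$. Near onset, $\|\psi\|\propto(\mu-\mu_c)^{1/2}$.

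We will show that the second variation of $F$ is positive at every positive solution. For a variation $\psi\xi/2\in X$, define
$$a=\frac1{A^2}\int_t^\infty N\xi A^2,\qquad b=\frac1{\chi^2}\int_t^\infty N\xi\chi^2,\qquad \mathcal I=\int\psi^2\xi'^2 .$$
The Riccati equation $k'=k^2-N$ gives the exact formula $\delta M_0=\int A^2[\delta N-(\delta k)^2]$, and $\delta k=a$ to first order. The same holds for $M_1$, with $\chi$ and $b$. Using the equation for $\psi$, the second-order term of $F$ is therefore
$$\mathcal H=\tfrac12\mathcal I+\int\big(\mu^2\chi^2b^2-S_y^2A^2a^2\big). \tag{13}$$

An integration by parts gives $b=a-2(\mu\chi)^{-2}\int_t^\infty wa$. We square this relation and drop the square of the last term. Using $w(t')\le\sqrt{w(t)w(t')}$ for $t<t'$, we obtain
$$\int\big(\mu^2\chi^2b^2-S_y^2A^2a^2\big)\ge\int Va^2-2\Big(\int\sqrt w\,|a|\Big)^2. \tag{14}$$

For $v=0$, Eq. (13) is already positive. So let $0<v<1$. In the rest of this subsection, $C$ denotes constants independent of $m$, $\mu$, $v$ and the solution.

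**The inner region.** The ratio $\zeta=v^2A^2/\chi^2$ obeys $\zeta'=2\omega\zeta$, and $V=\mu^2\chi^2(1-\zeta)$. Let $t_0$ be the unique point where $1-\zeta=s$. Put
$$t_i=(1+i\epsilon)t_0,\qquad u_i=\tanh t_i,\qquad \epsilon=10^{-3}.$$
Since $s(t_0)<1$, we have $t_4<\frac12$ and
$$\frac{e^{2t_0}-1}{s(t_0)}=\frac2{1+e^{-2t_0}}<\sqrt2 .$$
Since $\omega\le1$, we also have $1-\zeta(t_4)\ge(1-4\epsilon)s(t_0)\ge t_4$ and $\zeta(0)\ge e^{-2t_4}\zeta(t_4)$. Consequently
$$2\int_0^{t_4}\frac wV=\ln\frac{1/\zeta(0)-1}{1/\zeta(t_4)-1}\le\ln\Big(1+\frac{e^{2t_4}-1}{1-\zeta(t_4)}\Big)<\ln2.44<0.9 .$$
With $\mathcal B=\int_0^{t_4}Va^2$, the Cauchy-Schwarz inequality gives
$$2\Big(\int_0^{t_4}\sqrt w\,|a|\Big)^2\le0.9\,\mathcal B. \tag{15}$$
This holds for any mass. A large mass is needed only to control the region $t>t_4$.

**The outer region.** Put $U=uV/m^2$ and $\eta=\epsilon^2/40$, and define $p>0$ by $p(p+2)=\eta m^2/4$.

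**Lemma 4.** For large $m$, every positive solution has the following properties.

(i) $U\le1+\eta$ everywhere.

(ii) There is a last point $t_*$ at which $U=1-\eta$, and $t_*\le t_1$.

(iii) $A(\infty)\ge A(t_*)/2$, and $\psi^2\le(16p/u_1)(u_1/u)^{2p}$ for $t\ge t_2$.

*Proof.* (i) Suppose that $U(t)>1+\eta$ at some $t\le1$. Since $V$ decreases while positive, $U\ge1+\eta/2$ on $[(1-\eta/4)t,t]$. For large $m$, Sturm comparison then forces a zero of $\psi$ in this interval, which is impossible.

Where $V>0$, Eqs. (4) and (5) give
$$\frac{V'}{V}\le-2,\qquad \frac{d\ln U}{d\ln u}=1-sk-\frac{s\,\omega}{1-\zeta}. \tag{16}$$
The first relation yields $U\le(1+\eta)e^{-1}/\tanh\frac12<0.8$ for $t\ge1$. This completes (i).

(ii) The function $U$ must exceed $1$ somewhere, because a positive bounded $\psi$ with $\psi(0)=0$ cannot be convex. So $t_*$ exists and $t_*<1$. By Eq. (7), $u^p\psi$ is nonincreasing for $t\ge t_*$.

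We have $N\,dt=\frac12(u^p\psi)^2u^{-2p-1}du$. Hence, for $j=1,2$ and $t_*\le t'\le t$ with $t'\le1$,
$$\frac{\int_t^\infty NA^j}{\int_{t'}^\infty NA^j}\le\frac{u^{-2p}-1}{u'^{-2p}-1}\le2\Big(\frac{u'}{u}\Big)^{2p}\min\Big\{1,\frac p{\cosh^2t}\Big\}, \tag{17}$$
where $u'=\tanh t'$. Take $j=1$ and $t'=t_*$, and recall that $|A'|=\int_t^\infty NA$. Integrating separately over $t<2$ and $t>2$ gives
$$A(t_*)-A(\infty)\le C\,t_*\,|A'(t_*)|/p. \tag{18}$$

Suppose that $t_*>t_1$, and consider the interval $[(1-\epsilon/4)t_*,t_*]$. On it, $s/(1-\zeta)\ge t/t_0\ge1+\epsilon/2$. By Eqs. (4) and (18) and the convexity of $A$, we also have there
$$1-\omega\le2\,\frac{A-A(\infty)}{A}\le\epsilon t_*k\le\frac{sk}2 .$$
Equation (16) then gives $d\ln U/d\ln u\le-\epsilon/2$. The interval has length at least $\epsilon/8$ in $\ln u$. At its left end, therefore, $U\ge(1-\eta)e^{\epsilon^2/16}>1+\eta$, contradicting (i).

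(iii) Since $V/A^2$ decreases and $A$ is convex,
$$U(t_*/2)\ge\tfrac12U(t_*)\big[1+t_*k(t_*)/2\big]^2 .$$
By (i), $t_*k(t_*)\le1$. Equation (18) then gives $A(\infty)\ge A(t_*)/2$.

It follows that $\int_{t_*}^\infty N\le|A'(t_*)|/A(\infty)\le2/t_*$. On the other hand, for any $t>t_*$, the monotonicity of $u^p\psi$ gives
$$\int_{t_*}^\infty N\ge\frac{\psi(t)^2}{4p}\Big[\Big(\frac u{u_*}\Big)^{2p}-1\Big],\qquad u_*=\tanh t_*.$$
Together with $u_*\le u_1$, these two bounds imply the estimate for $\psi$. ∎

**Positivity of $\mathcal H$.** Let $\vartheta$ denote any quantity bounded by $Ce^{-m/C}$. Since $V\ge V(t_4)$ on $[0,t_4]$, there is a $t'\in[t_2,t_3]$ with
$$t_0V(t_4)\,a(t')^2\le\mathcal B/\epsilon .$$
Beyond $t'$ the function $\psi$ decreases, so $|\xi(t)-\xi(t')|\le\sqrt{t\,\mathcal I}/\psi(t)$. Define
$$K(t)=A^{-2}\int_t^\infty NA^2,\qquad E(t)=\int_t^\infty\frac{\sqrt{\tilde t}\,\psi(\tilde t)}{s(\tilde t)}\,d\tilde t .$$
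Then
$$|a(t)-K(t)\xi(t')|\le\sqrt{\mathcal I}\,E(t)\qquad(t\ge t'). \tag{19}$$

Lemma 4(iii) and the bound $u^{-4}s^{-1}\le Ct^{-5}$ give $E\le\vartheta(t_0/t)^3$ for $t\ge t_2$. Lemma 4(iii) and Eq. (17) with $j=2$ give $K(t)/K(t')\le\vartheta(t_0/t)^3$ for $t\ge t_4$. We use Eq. (19) at $t=t'$ to eliminate $\xi(t')$, and find
$$|a(t)|\le\vartheta\,(t_0/t)^3\big(|a(t')|+\sqrt{\mathcal I}\big)\qquad(t\ge t_4).$$

In the same region, $w\le w(t_4)\le V(t_4)/t_4$, and hence $|V|\le2V(t_4)\,t/t_4$ by Eq. (5). Lemma 4(i) gives $t_0V(t_4)\le Cm^2$. Therefore
$$\int_{t_4}^\infty|V|a^2+\Big(\int_{t_4}^\infty\sqrt w\,|a|\Big)^2\le\vartheta\,(\mathcal B+\mathcal I). \tag{20}$$
We combine Eqs. (13)–(15) and (20), using $2(I_1+I_2)^2\le2.1\,I_1^2+42\,I_2^2$. For large $m$ this gives
$$\mathcal H\ge\tfrac14\mathcal I+\tfrac1{20}\mathcal B. \tag{21}$$
The right side vanishes only for $\xi=0$.

*Proof of Theorem 2.* By Eq. (21), the Hessian at a positive solution is invertible. The solution therefore continues uniquely in $v$ at fixed $\mu$. It stays positive, because it remains the simple lowest eigenfunction of the linear operator in Eq. (1). By compactness, the branch can end only by shrinking to zero. Its normalized limit is then a positive zero mode, so this happens only at $\mu=\mu_c(v)$.

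If $\mu\le\mu_c(v)$, a positive solution would continue up to $v=1$. No solution exists near $v=1$, so there is none.

If $\mu>\mu_c(v)$, the equilibrium state is positive. Every positive solution continues down to $v=0$, and distinct branches cannot merge. At $v=0$ we use the convexity argument of Refs. [9,10]. Since $M_1$ is concave in $N$, a positive solution $\psi$ satisfies
$$F[\tilde\psi]-F[\psi]\ge2\int\psi^2\big[(\tilde\psi/\psi)'\big]^2\qquad\text{for all }\tilde\psi\in X.$$
Two positive solutions are thus proportional. Equation (1) then forces them to have the same $\chi$, and hence the same $N$. This proves uniqueness.

Finally, let $h$ be the zero mode at $\mu_c$, normalized by $\int h^2/s=1$. The quartic Landau coefficient $\mathcal L$ of $F$ along $h$ is the integral in Eq. (13), evaluated with $\chi=e^{-t}$, $A=1$ and $N\xi=h^2/s$. Take $\xi=1$ in Eq. (21), divide by $(\int N)^2$ and let $\mu\downarrow\mu_c$. This gives $\mathcal L>0$, which is evident at $v=0$. Bifurcation from a simple eigenvalue [12] then yields the exponent $1/2$. ∎

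### C. The Cave of Winds

**Theorem 3.** For every $v$ sufficiently close to $1$, there is a mass with $3\le m^2<m_0^2$ at which cooling produces a second-order transition, followed by a first-order transition between two superfluid states.

We first need the sign of $\mathcal L$ near $v=1$. The scaling limit used here is that of Ref. [6], to which we add the convergence argument.

**Lemma 5.** On any compact range of masses with $m^2\ge5/4$, we have $\mathcal L>0$ for all $v$ sufficiently close to $1$.

*Proof.* As $v\to1$ we have $\mu_c\to\infty$, because $\lambda$ is bounded below at onset. Put $x=\sqrt2\mu_ct$ and $\Lambda=\lambda/(\sqrt2\mu_c)$. The zero-mode equation tends locally to
$$h_{xx}=\Big(\frac{m^2}{4x^2}-\frac\Lambda{4x}+\frac14\Big)h .$$
A fixed trial function in the Rayleigh quotient bounds $\Lambda$, and it also bounds the normalized zero modes in the rescaled $X$.

The function $-uV$ increases where it is positive, and it tends to $x(x-\Lambda)$. Thus Eq. (7) applies with $p=3$ beyond a fixed $x$, and the normalized density in $x$ is $O(x^{-7})$ uniformly. The limit is therefore the positive normalizable solution $h\propto x^{\Delta/2}e^{-x/2}$, with $\Lambda=2\Delta$. Its density is the Gamma distribution $x^{\Delta-1}e^{-x}/\Gamma(\Delta)$.

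Equation (14), with $V\ge\lambda-2\mu^2t$ and $w\le\mu^2$, gives
$$\mathcal L\ge\int(\Lambda-x)a^2\,dx-\Big(\int a\,dx\Big)^2 .$$
Here $a$ converges to the tail probability of the Gamma distribution, and the integrals converge by domination.

Let $x_1,x_2$ be independent with this distribution, and put $c_\Delta=\Gamma(\Delta+\frac12)/[\sqrt\pi\,\Gamma(\Delta)]$. In the limit, $\int a=\Delta$, and
$$\int a^2=\langle\min(x_1,x_2)\rangle=\Delta-c_\Delta,\qquad 2\int xa^2=\langle\min(x_1,x_2)^2\rangle=(2\Delta+1)(\Delta-c_\Delta)-\Delta^2 .$$
The last formula uses the independence of $x_1+x_2$ and $x_1/x_2$. Hence
$$\liminf_{v\to1}\mathcal L\ge\tfrac12\big[\Delta(\Delta-1)-(2\Delta-1)c_\Delta\big].$$
The zero of the right side is the critical mass of Ref. [6]. Since $c_\Delta\le\sqrt{\Delta/\pi}$, the right side is positive for $\Delta\ge5/2$. The argument applies equally along any convergent sequence of masses, which gives uniformity. ∎

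*Proof of Theorem 3.* Fix $v$ so close to $1$ that Theorem 1(b) applies at $m^2=3$ and $\mathcal L>0$ on $[3,m_0^2]$.

By local bifurcation theory [12], there is a $\sigma>0$, uniform in this mass range, with the following property. Near $\mu_c$, the positive solutions with $\|\psi\|<\sigma$ exist only for $\mu>\mu_c$ and form a single branch. On this small branch, $\|\psi\|^2=O(\mu-\mu_c)$ and $F=O((\mu-\mu_c)^2)$.

Write $F=2Q-\mu^2\mathcal G$, where $\mathcal G=M_1-1-v^2M_0$ does not depend on $\mu$. Any $\psi\ne0$ with $F\le0$ has $\mu^2\mathcal G\ge2Q>0$, so its $F$ decreases strictly with $\mu$.

Call a mass *regular* if $\psi=0$ is the only equilibrium state at $\mu_c$. For a regular mass, the normal phase is the only equilibrium state below $\mu_c$. By compactness, the small branch is the equilibrium state just above $\mu_c$, so the onset is second order. Also by compactness, the irregular masses form a closed set. The mass $m_0$ is regular by Theorem 2.

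If $m^2=3$ is regular, the first-order transition of Theorem 1 must lie at $\mu>\mu_c$, and we are done.

Otherwise, let $m_1$ be the largest irregular mass in the range, and let $\psi_1\ne0$ be an equilibrium state at its $\mu_c$. Fix a small $\varepsilon>0$. At $\mu_c+\varepsilon$ we have $F[\psi_1]\le-c\varepsilon$, which is below the value $O(\varepsilon^2)$ on the small branch. The same inequality holds for masses slightly above $m_1$, and these masses are regular.

For such a mass, the equilibrium state lies on the small branch just above $\mu_c$, but has $\|\psi\|\ge\sigma$ at $\mu_c+\varepsilon$. As in the proof of Theorem 1, the two kinds of state coexist at some $\mu$ in between. They have $\mathcal G=O(\varepsilon)$ and $\mathcal G\ge c\sigma^2$, respectively, so their values of $(\rho,J_y)$ differ. ∎

### D. The $s$-wave case

For a scalar $\Psi$ of mass squared $m_s^2>-4$ in the standard quantization, put $\Psi=\sqrt u\,\psi$ and $m^2=m_s^2+3$. Equations (1)–(3) then hold with $m^2$ replaced by $m^2+u^2$. The extra potential $1/(4\cosh^2t)$ affects the proofs only as follows.

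- It vanishes in the scaling limits of Lemmas 1 and 5.
- It adds $1/(4\lambda^2)$ to $\beta^2$ in Lemma 3, which preserves $\beta L\to0$.
- It shifts $U$ by at most $1/m^2$ in the Sturm comparison of Lemma 4.
- It has the favorable sign whenever Eq. (7) is used.

Theorems 1–3 therefore hold for the scalar too. In particular, every relevant or marginal operator of dimension $2<\Delta_s\le4$ has a first-order transition at high velocity. This includes the case $m_s^2=0$ of Ref. [6].

## IV. Results of supercurrents with fixed temperature

We now fix $\mu>\mu_c(0)$ and vary the velocity.

For $m^2\ge m_0^2$, Theorem 2 shows that the supercurrent $J_y=S_yM_0$ is a smooth, single-valued function of $S_y$ on the nodeless branch. Since $\mathcal L>0$, it vanishes linearly at the critical velocity. The current-velocity curve therefore has no overhang at any temperature.

For $-1<m^2<3+\delta$, this description fails at low temperature. Choose $v_1<1$ so that the value $D_1$ in the proof of Theorem 1 is excluded for all $v\ge v_1$. For large $\mu$, Lemma 1 gives $D<D_1$ at $v=v_1$, whereas $D=1$ near $v=1$. The same connectedness argument then shows that $\rho/\mu-J_y/S_y$ jumps at some intermediate velocity. This happens at every sufficiently low temperature.

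## V. Conclusion and discussion

We have located the boundary of the always-second-order regime of the 5D probe superfluid between two bounds. Let $m_c^2$ be the supremum of the values of $m^2$ at which a first-order transition occurs for some velocity. Theorems 1 and 2 give
$$3<m_c^2<\infty .$$
Thus $m_c^2$ lies above the value $m^2=3$ previously assigned to the second-order regime, and well above the value $m^2\approx0.543$ at which the high-velocity Landau coefficient changes sign.

The reason is that the first-order transition of Theorem 1 is caused by the infrared tail of the condensate, which the quartic coefficient does not see. For $5/4\le m^2\le3$ and $v$ near $1$, that coefficient is positive and the normal density jumps nevertheless.

We have not determined $m_c$ itself. Our proofs give no useful numerical values for $\delta$, $m_0$ or the velocity at which the jump first appears. They also do not decide whether the jump at $m^2=3$ starts from the normal phase or from a weak condensate, and they exclude the endpoint $m^2=-1$. All statements concern the probe limit and the homogeneous ansatz of Ref. [7]. Backreaction, other polarizations of the vector, and finite-momentum instabilities [13] remain to be studied.
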